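\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\ro}{\mathrm{o}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sB}{\mathscr{B}}
\DeclareMathOperator{\Tr}{Tr}
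\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Functional CLTs for the eigenvectors of sample covariance matrices: a solution of Silverstein's Brownian bridge problem with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the eigenvectors $\bxi_1,\dots,\bxi_p$ of $S=XX^*$, where $\sqrt n X$ is a $p\times n$ matrix with i.i.d.\ standardized real entries and $p/n\to y\in(0,\infty)$. In the 1980s, Silverstein asked when the process $\sqrt{p/2}\sum_{k\le pt}(\langle \bu,\bxi_k\rangle^2-1/p)$ converges to a Brownian bridge for every sequence of deterministic unit vectors $\bu$, as it does for a Haar distributed basis. We prove that this happens if and only if the entries have fourth moment $3$. To our knowledge, convergence for non-Gaussian data was previously known only for symmetric entries and vectors with coordinates $\pm p^{-1/2}$. More generally, under a finite fourth moment we establish a joint functional central limit theorem (CLT) for arbitrary unit vectors, in which the fourth cumulant contributes one explicit rank-one term. Without a fourth moment, tightness fails. The main step is a sharp moment bound for the resolvent that holds on global and local scales at once. As applications, we find the limit law of the Kolmogorov distance between the eigenvector and eigenvalue spectral distributions, and we construct a sphericity statistic whose null limit is free of the fourth cumulant.
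\end{abstract}

\section{Introduction}

Sample eigenvectors are the output of principal component analysis, and inference about them starts from their behavior when the data have no preferred direction. For Gaussian data with identity covariance, the eigenvector matrix is Haar distributed on the orthogonal group. For other data it is not, and one would like to know how much of the Haar behavior remains in high dimensions.

Silverstein \cite{S81,S84,S89,S90} gave this question a precise form. Let $\bxi_1,\dots,\bxi_p$ be the eigenvectors of the sample covariance matrix, ordered by increasing eigenvalue. For a deterministic unit vector $\bu\in\mathbb R^p$, set
\begin{equation}\label{eq_process}
B_n^{\bu}(t):=\sqrt{\frac p2}\sum_{k=1}^{\lfloor pt\rfloor}\Big(\langle \bu,\bxi_k\rangle^2-\frac1p\Big),\qquad 0\le t\le 1 .
\end{equation}
For a Haar basis, $B_n^{\bu}$ converges in $D[0,1]$ to a Brownian bridge. The problem is to decide for which laws of the entries
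\begin{equation}\label{eq_problem}
B_n^{\bu}\ \text{converges to a Brownian bridge for every sequence of unit vectors } \bu\equiv\bu(n).
\end{equation}
It is the subject of Chapter 10 of \cite{BS}. Silverstein showed that, among standardized laws with a finite fourth moment, \eqref{eq_problem} forces that moment to be $3$. To our knowledge, the sufficiency of this condition has remained open. In this paper we prove it, and we identify the limit of \eqref{eq_process} for every law with four moments.

\subsection{Some related results on eigenvector statistics}

The existing results fall into three groups. The first concerns integrals of smooth functions against $\dd B_n^{\bu}$. Polynomials were treated in \cite{S84,S89}. Analytic functions were treated by Bai, Miao and Pan \cite{BMP} when the fourth moment is $3$, and by Pan and Zhou \cite{PZ} for delocalized vectors. Under higher moment assumptions, Yang \cite{Yang} obtained global and local CLTs for functions with H\"older continuous derivatives, for general population covariance, and found the dependence on the fourth cumulant. None of these classes contains the indicator functions in \eqref{eq_process}, and the results do not give tightness.

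The second group bounds the Kolmogorov distance between the eigenvector empirical spectral distribution and the Marchenko--Pastur (MP) law \cite{XQB,XYY}. The best bound we know is $n^{-1/2+\epsilon}$, due to Xi, Yang and Yin \cite{XYY}, under eight moments and for $y\neq1$. It rests on anisotropic local laws, which go back to \cite{BEKYY} for this model and have recently been extended to dependent coordinates \cite{FMPW,MM}. Tightness of \eqref{eq_process} requires a bound without the factor $n^\epsilon$.

The third group proves convergence of the process, and is the closest to our work. Silverstein \cite{S90} did so for symmetrically distributed entries with four moments and $\bu=p^{-1/2}(\pm1,\dots,\pm1)^*$, and later for several such vectors jointly \cite{S22}. There the symmetry allows the signs of $\bu$ to be randomized. For Wigner matrices, Bao, Pan and Zhou \cite{BPZ} proved convergence when $\|\bu\|_\infty\to0$, the entries have all moments, and the first four moments are Gaussian. A two-parameter process was studied by Benaych-Georges \cite{BG}.

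\subsection{An overview of our results and contributions}

Theorem \ref{thm_main} is a joint functional CLT for \eqref{eq_process} and finitely many arbitrary unit vectors. It needs only a finite fourth moment, and it covers every $y\in(0,\infty)$, including the hard edge case $y=1$. Theorem \ref{thm_iff} deduces that \eqref{eq_problem} holds exactly when the fourth moment is $3$, and shows that tightness fails when that moment is infinite. Corollary \ref{cor_stat} contains the statistical applications.

We take our approach from the work of Ding and Wang \cite{DW} on eigenvalue statistics, which builds on \cite{LSX,Yang}. They treat the global and local scales by a single cumulant expansion of the resolvent, and they find that the fourth cumulant is felt only on the global scale. An indicator function involves all scales simultaneously. We therefore use one expansion to bound the total contribution of the local scales, and to compute the Gaussian limit on the global scale. The new ingredient is a truncation adapted to the coordinates of $\bu$, which allows this to be done with four moments and with no loss.

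Section \ref{sec_model} introduces the model, Section \ref{sec_main} states the main results, and Section \ref{sec_stat} gives the applications. Section \ref{sec_tools} collects the tools and Section \ref{sec_resolvent} studies the resolvent. The theorems and the corollary are proved in Sections \ref{sec_proof} and \ref{sec_cor}. The appendices contain the proofs of the auxiliary lemmas.

\medskip
\noindent{\bf Conventions and notations.} All limits are taken as $n\to\infty$, and $C,c$ denote positive constants independent of $n$. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_r$ for the $L^r(\PP)$ norm. Convergence in distribution is denoted by $\Rightarrow$, and limits of random variables are otherwise in probability. An event holds \emph{with high probability} if, for each $D>0$, its probability is at least $1-n^{-D}$ for large $n$.

\section{The model and asymptotic laws}\label{sec_model}

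Let $S=XX^*$, with eigenvalues $\lambda_1\le\dots\le\lambda_p$, and put $\sigma_k:=\sqrt{\lambda_k}$ and $d:=(p-n)_+$.

\begin{assum}\label{assum}
\begin{enumerate}
\item[(1).] The entries of the $p\times n$ matrix $X=(h_{i\mu})$ are i.i.d.\ copies of $n^{-1/2}v$, where $v$ is a fixed real random variable with $\E v=0$ and $\E v^2=1$.
\item[(2).] $\phi:=p/n\to y\in(0,\infty)$.
\item[(3).] Given $X$, the orthonormal basis chosen in the kernel of $S$ is Haar distributed. In the other eigenspaces the choice is arbitrary.
\end{enumerate}
\end{assum}

Some convention such as (3) is needed when $p>n$; this one is used in \cite{S90}. Let $\varrho$ be the MP law with ratio $y$. It has mean $1$, variance $y$, and an atom of mass $t_0:=(1-1/y)_+$ at zero. Its Stieltjes transform $m(z)=\int(\lambda-z)^{-1}\varrho(\dd\lambda)$ satisfies
\begin{equation}\label{eq_MP}
1/m=1-y-z-yzm .
\end{equation}
Let $F$ and $Q$ be the distribution and quantile functions of $\varrho$. Define a continuous function on $[0,1]$ by $q(t):=\sqrt{Q(t)}$ for $t>t_0$ and $q(t):=|1-\sqrt y|$ for $t\le t_0$.

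\begin{lem}\label{lem_global}
Suppose Assumption \ref{assum} holds.
\begin{enumerate}
\item[(1).] The measure $p^{-1}\sum_k\delta_{\lambda_k}$ converges weakly to $\varrho$ in probability.
\item[(2).] If $\E v^4<\infty$, then $\max_{k>d}|\sigma_k-q(k/p)|\to0$.
\item[(3).] There is $c_0\in(0,1)$ such that $\PP(\sigma_{d+1}>c_0|1-\phi|)\to1$ whenever $|p-n|\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the MP theorem. Part (2) follows from (1) and the Bai--Yin theorem, which states that $\sigma_{d+1}\to|1-\sqrt y|$ and $\sigma_p\to1+\sqrt y$; see \cite[Chapters 3 and 5]{BS}. Part (3) follows from a theorem of Livshyts \cite{Liv}: for an $N\times N'$ matrix of i.i.d.\ copies of $v$ with $N\ge N'$, the smallest singular value is less than $\epsilon(\sqrt{N+1}-\sqrt{N'})$ with probability at most $(C\epsilon\log(1/\epsilon))^{N-N'+1}+e^{-cN}$, for small $\epsilon>0$.
\end{proof}

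\section{Main results}\label{sec_main}

We first introduce the function through which the fourth cumulant acts:
\begin{equation*}
\fa(t):=\frac1{\sqrt y}\int_0^t(Q(s)-1)\,\dd s .
\end{equation*}
It satisfies $\fa(0)=\fa(1)=0$ and $\int_0^1\fa'(t)^2\dd t=1$, and it is linear on $[0,t_0]$. Fix $K\in\mathbb N$ and consider deterministic unit vectors $\bu_1,\dots,\bu_K$, with coordinates $u_{ki}$, such that
\begin{equation}\label{eq_overlap}
\langle\bu_k,\bu_l\rangle\to\sg_{kl},\qquad \sum_{i=1}^pu_{ki}^2u_{li}^2\to\sh_{kl}.
\end{equation}
This can always be arranged by passing to a subsequence.

\subsection{Functional CLT under a fourth moment condition}

\begin{thm}\label{thm_main}
Suppose Assumption \ref{assum} and \eqref{eq_overlap} hold, and that $\kappa_4:=\E v^4-3$ is finite. Then $(B_n^{\bu_k})_{k\le K}\Rightarrow(\sB_k)_{k\le K}$ in $D[0,1]^K$, where the limit is a continuous centered Gaussian process with
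\begin{equation}\label{eq_cov}
\E\,\sB_k(t)\sB_l(t')=\sg_{kl}^2\,(t\wedge t'-tt')+\frac{\kappa_4}{2}\,\sh_{kl}\,\fa(t)\fa(t').
\end{equation}
\end{thm}

\begin{rem}\label{rem_rep}
The limit can be constructed as follows. Let $W_k$ be jointly Gaussian Brownian bridges with covariance $\sg_{kl}^2(t\wedge t'-tt')$, and put $W_k^\circ:=W_k-\fa\int\fa'\dd W_k$. Then $\sB_k=W_k^\circ+\chi_k\fa$, where $(\chi_k)$ is an independent centered Gaussian vector with covariance $(\sg_{kl}^2-\sh_{kl})+(1+\kappa_4/2)\sh_{kl}$. Both matrices in this sum are nonnegative definite. By polarization, the theorem also covers the partial sums of $\langle\bu_1,\bxi_k\rangle\langle\bu_2,\bxi_k\rangle$.
\end{rem}

\subsection{Necessary and sufficient conditions}

\begin{thm}\label{thm_iff}
Suppose Assumption \ref{assum} holds.
\begin{enumerate}
\item[(1).] If $\E v^4<\infty$, then $B_n^{\bu}$ converges to a Brownian bridge if and only if $\kappa_4\sum_iu_i^4\to0$.
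\item[(2).] If $\E v^4=\infty$ and $\bu=(1,0,\dots,0)^*$, then $\sup_t|B_n^{\bu}(t)|$ is not tight along any subsequence.
\end{enumerate}
Consequently, \eqref{eq_problem} holds if and only if $\E v^4=3$.
\end{thm}

\begin{rem}
Part (1) removes the symmetry assumption from \cite{S90} and extends that result to all vectors with $\max_i|u_i|\to0$. For smooth test functions, the covariance \eqref{eq_cov} is already present in \cite{Yang}; what is new is the convergence of the process. We do not treat general population covariance matrices, nor the limits $y=0$ and $y=\infty$.
\end{rem}

\subsection{Proof strategies}

The fluctuations of \eqref{eq_process} are encoded by
\begin{equation}\label{eq_Delta}
\Delta(w)\equiv\Delta^{\bu}(w):=\sqrt{\frac p2}\sum_{k=1}^p\Big(\langle\bu,\bxi_k\rangle^2-\frac1p\Big)\frac{w}{\lambda_k-w^2},\qquad w=E+\ii\eta .
\end{equation}
As in \cite{BPZ}, scales well below $n^{-1/2}$ can be ignored because the weights $\langle\bu,\bxi_k\rangle^2$ are nonnegative. The remaining local scales contribute at most $\int\sup_E|\Delta(E+\ii\eta)|\,\dd\eta$. A sharp second moment bound on $\Delta$ gives $\eta^{-1}$ for this supremum, which just fails to be integrable. We prove $\|\Delta\|_4\le C\eta^{-1/2}$, which gives $\eta^{-3/4}$.

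A fourth moment bound on a quadratic form in the entries normally costs eight moments. We avoid this by truncating row $i$ so that $|u_i|h_{i\mu}^2\le n^{-1/2}$. Since $\sum_iu_i^2=1$, four moments are enough for this truncation to leave the matrix unchanged with probability tending to one. We then use recursive moment estimates in the style of \cite{HKR,LS}, working with $L^r$ norms throughout. As $\Delta$ is centered by the empirical trace, no stability analysis at the spectral edges is needed.

\section{Statistical applications}\label{sec_stat}

Let $F_S:=p^{-1}\sum_k\mathbf 1_{[\lambda_k,\infty)}$ and $F_{\bu}:=\sum_k\langle\bu,\bxi_k\rangle^2\mathbf 1_{[\lambda_k,\infty)}$. Under the sphericity hypothesis, the direction $\bu$ plays no special role and these two functions should be close. Their distance has a null limit that involves $\kappa_4$, which is usually unknown. In \cite{DW} the analogous dependence is removed by shrinking the spectral window. Here it can be removed by a projection, since it has rank one. Define
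\begin{equation*}
\bar\lambda:=\frac1p\sum_k\lambda_k,\quad \widehat s^{\,2}:=\frac1p\sum_k(\lambda_k-\bar\lambda)^2,\quad
\widehat\fa(t):=\frac1p\sum_{k\le pt}\frac{\lambda_k-\bar\lambda}{\widehat s},\quad
\widehat\chi:=\sqrt{\frac p2}\,\frac{\bu^*S\bu-\bar\lambda}{\widehat s}.
\end{equation*}

\begin{cor}\label{cor_stat}
Suppose Assumption \ref{assum} holds and $\E v^4<\infty$.
\begin{enumerate}
\item[(1).] If $\sum_iu_i^4$ converges and $\sB$ is the limit of $B_n^{\bu}$, then
$\sqrt{p/2}\,\sup_\lambda|F_{\bu}(\lambda)-F_S(\lambda)|\Rightarrow\sup_{t_0\le t\le1}|\sB(t)|$.
\item[(2).] For every sequence of unit vectors, with $W$ a standard Brownian bridge,
\begin{equation*}
\mathcal T:=\sup_t\big|B_n^{\bu}(t)-\widehat\chi\,\widehat\fa(t)\big|\Rightarrow\sup_t\Big|W(t)-\fa(t)\int_0^1\fa'\dd W\Big| .
\end{equation*}
\end{enumerate}
\end{cor}

The statistic $\mathcal T$ is unchanged when the data are multiplied by a constant. Its asymptotic critical values depend only on $y$.

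\section{Preliminaries, local laws and tools}\label{sec_tools}

We assume $\E v^4<\infty$ until the end of Section \ref{sec_proofmain}.

\begin{lem}\label{lem_trunc}
There is a sequence $\epsilon_n\to0$ with $\epsilon_n\ge1/\log n$ for which the following holds. Put
\begin{equation*}
T_i:=\epsilon_n\min\Big\{1,\;n^{-1/4}\big(\max_{k\le K}|u_{ki}|\big)^{-1/2}\Big\}.
\end{equation*}
Then $X$ coincides, with probability tending to one, with a matrix of independent entries $h_{i\mu}$ whose laws do not depend on $\mu$ and satisfy, uniformly in $i$,
\begin{equation}\label{eq_trunc}
\E h_{i\mu}=0,\qquad \E h_{i\mu}^2=n^{-1},\qquad \E h_{i\mu}^4=(\E v^4+\ro(1))n^{-2},\qquad |h_{i\mu}|\le T_i .
\end{equation}
\end{lem}
\begin{proof}
See Appendix \ref{app_trunc}.
\end{proof}

We work with the truncated matrix, to which Lemma \ref{lem_global} still applies. Call a sequence of deterministic vectors $\bu\in\mathbb R^p$ \emph{admissible} if
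\begin{equation}\label{eq_adm}
\|\bu\|\le C,\qquad |u_i|T_i^2\le C\epsilon_n^2n^{-1/2}\quad\text{for all } i .
\end{equation}
Then $|u_i|T_i\le C\epsilon_nn^{-1/4}$. The vectors $\bu_k$ are admissible, and so are all vectors with coordinates $\pm p^{-1/2}$. Sums and differences of admissible vectors are admissible. The estimates below depend on $\bu$ only through the constant in \eqref{eq_adm}.

We use the linearization
\begin{equation*}
H:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad
G(w):=(H-w)^{-1}=\begin{pmatrix}w(S-w^2)^{-1}&(S-w^2)^{-1}X\\X^*(S-w^2)^{-1}&w(X^*X-w^2)^{-1}\end{pmatrix}.
\end{equation*}
The index $i$ runs over the first block, $\mu,\nu$ over the second, and $b,b'$ over both. Vectors in $\mathbb R^p$ are embedded in the first block, and we write $G_{\mu\bu}:=\sum_iG_{\mu i}u_i$, and so on. The matrix $G$ is symmetric and satisfies the Ward identity $\|G\mathbf f\|^2=\im G_{\mathbf{ff}}/\eta$ for real $\mathbf f$. Set
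\begin{equation}\label{eq_m12}
m_1:=\frac1p\sum_iG_{ii},\qquad m_2:=\frac1n\sum_\mu G_{\mu\mu}=\phi m_1-\frac{1-\phi}{w},\qquad \Psi:=\frac1{\sqrt{n\eta}} .
\end{equation}
For unit $\bu$ we have $\Delta=\sqrt{p/2}\,(G_{\bu\bu}-m_1)$. Put $\eta_0:=n^{-3/5}$, and for fixed $L\ge2+y$ and $\tau\in(0,1)$ let
\begin{equation*}
\mathbf S:=\{w=E+\ii\eta:\ \tau|1-\phi|\le|w|\le L,\ \eta\ge\eta_0/2\}.
\end{equation*}
On $\mathbf S$ we have $cn^{-1/2}\le\Psi\le Cn^{-1/5}$. Any compact subset of the upper half plane lies in $\mathbf S$ for suitable $L,\tau$ and large $n$.

\begin{lem}\label{lem_local}
There is an event $\Omega$ of high probability on which, uniformly in $w\in\mathbf S$,
\begin{equation*}
|G_{bb'}|\le C,\qquad |G_{bb}|\ge c,\qquad c\le|w+m_2|\le C,
\end{equation*}
and $G_{ii}=m_1+\ro(1)$, $G_{\mu\mu}=m_2+\ro(1)$, $m_1(w+m_2)=-1+\ro(1)$.
\end{lem}

\begin{lem}\label{lem_entries}
Fix $r\ge4$. Let $\bu$ be admissible, $w\in\mathbf S$, and $M_r:=1+\|G_{\bu\bu}\|_{r/2}$. Then
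\begin{equation*}
\|G_{\mu\bu}\|_r+\|G_{i\bu}-u_iG_{ii}\|_r\le C\sqrt{M_r}\times\begin{cases}\Psi,&r=4,\\ \Psi^{1/2},&r>4.\end{cases}
\end{equation*}
\end{lem}

Both lemmas are proved in Appendix \ref{app_local}. Every quantity whose expectation we take is deterministically bounded by a power of $n$. The contribution of $\Omega^c$ is therefore negligible, and we omit it.

Next we recall the cumulant expansion; see \cite[Proposition 3.1]{LP} and \cite[Lemma 3.1]{HK}.

\begin{lem}\label{lem_cumulant}
Let $h$ be a real random variable with $|h|\le T$ and cumulants $\mathsf c_j$. For smooth $f$ and fixed $\ell$,
\begin{equation*}
\Big|\E hf(h)-\sum_{j=0}^{\ell}\frac{\mathsf c_{j+1}}{j!}\E f^{(j)}(h)\Big|\le C_\ell\,\E|h|^{\ell+2}\sup_{|s|\le T}|f^{(\ell+1)}(s)| .
\end{equation*}
\end{lem}

We apply it to the quantity
\begin{equation}\label{eq_P}
P\equiv P(\bu,w):=\|\bu\|^2+(w+m_2)G_{\bu\bu}=\sum_{i,\mu}u_ih_{i\mu}G_{\mu\bu}+m_2G_{\bu\bu}.
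\end{equation}
The second form follows from $(H-w)G=I$. Fix $i,\mu$ and write $\partial:=\partial/\partial h_{i\mu}$, so that
\begin{equation}\label{eq_der}
\partial G_{\mathbf f\mathbf f'}=-G_{\mathbf fi}G_{\mu\mathbf f'}-G_{\mathbf f\mu}G_{i\mathbf f'} .
\end{equation}
For a function $f$ of $X$, let $[f]$ be the supremum of $|f|$ as $h_{i\mu}$ ranges over $[-T_i,T_i]$ with the other entries fixed. Put
\begin{equation*}
\gamma:=|G_{i\bu}|+|G_{\mu\bu}|,\qquad \alpha:=|G_{\mu\bu}|+T_i\gamma,\qquad\beta:=\Psi^2|G_{\bu\bu}|,\qquad \zeta_i:=1+|u_i|\Psi^{-1/2}.
\end{equation*}
Since $T_i\to0$, the resolvent identity shows that on $\Omega$ we have $[G_{bb'}]\le C$ and $[G_{\mathbf fi}]+[G_{\mathbf f\mu}]\le C(|G_{\mathbf fi}|+|G_{\mathbf f\mu}|)$ for every $\mathbf f$. It also gives $[G_{\mu\bu}]\le C\alpha$. By \eqref{eq_der} and the Ward identity, for $1\le j\le4$, on $\Omega$,
\begin{equation}\label{eq_pathwise}
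[\partial^jG_{\mu\bu}]\le C\gamma,\quad [\partial^jm_2]\le C\Psi^2,\quad [\partial P]\le C(\gamma\alpha+\beta),\quad[\partial^jP]\le C(\gamma^2+\beta).
\end{equation}
At the actual value of $h_{i\mu}$ we have the better bound $|\partial P|\le C(\gamma|G_{\mu\bu}|+\beta)$. Admissibility gives $T_i\zeta_i\le C$. Hence Lemma \ref{lem_entries} gives $\|\gamma\|_r\le C\sqrt{M_r\Psi}\,\zeta_i$ and $\|\alpha\|_r\le C\sqrt{M_r\Psi}$, and so
\begin{equation}\label{eq_norms}
\big\|[\partial^jG_{\mu\bu}]\big\|_r\le C\sqrt{M_r\Psi}\,\zeta_i^j\quad(0\le j\le4),\qquad
\big\|[\partial^jP]\big\|_{r/2}\le CM_r\Psi\,\zeta_i^j\quad(1\le j\le4).
\end{equation}

\section{Moment bounds and CLTs for the resolvents}\label{sec_resolvent}

\subsection{A fourth moment bound on global and local scales}

\begin{prop}\label{prop_moment}
For admissible $\bu$ and $w\in\mathbf S$, we have $\|P(\bu,w)\|_4\le C\Psi$. If $\|\bu\|=1$, then also $\|\Delta^{\bu}(w)\|_4\le C\eta^{-1/2}$.
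\end{prop}
\begin{proof}
Let $M:=M_8=1+\|G_{\bu\bu}\|_4$ and $\sN:=\|P\|_4+M\Psi$. We claim that
\begin{equation}\label{eq_recursion}
\E|P|^4\le CM\Psi\sN^3 .
\end{equation}
This implies $\|P\|_4\le CM\Psi$. By Lemma \ref{lem_local}, $M\le C(1+\|P\|_4)$. Since $\Psi\to0$, the first assertion follows.

To prove \eqref{eq_recursion}, put $f:=G_{\mu\bu}P\bar P^2$. By \eqref{eq_P}, \eqref{eq_trunc} and Lemma \ref{lem_cumulant} with $\ell=2$,
\begin{equation}\label{eq_expansion}
\E|P|^4\le\Big|\E\Big(m_2G_{\bu\bu}P\bar P^2+\frac1n\sum_{i,\mu}u_i\partial f\Big)\Big|
+\frac{C}{n^{3/2}}\sum_{i,\mu}|u_i|\,\E|\partial^2f|+\frac C{n^2}\sum_{i,\mu}|u_i|\,\E[\partial^3f].
\end{equation}

\noindent{\bf The first term.} By \eqref{eq_der},
\begin{align}
\frac1n\sum_{i,\mu}u_i\partial G_{\mu\bu}&=-m_2G_{\bu\bu}-\frac1n\sum_\mu G_{\mu\bu}^2,\label{eq_first}\\
\sum_iu_i\partial P&=-2(w+m_2)G_{\bu\bu}G_{\mu\bu}-\frac2nG_{\bu\bu}\sum_\nu G_{\mu\nu}G_{\nu\bu}.\label{eq_second}
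\end{align}
The term $m_2G_{\bu\bu}$ cancels in \eqref{eq_expansion}. By the Ward identity, the last term in \eqref{eq_first} is at most $\Psi^2|G_{\bu\bu}|$ in modulus. By \eqref{eq_second} and $\|G\|\le\eta^{-1}$,
\begin{equation*}
\Big|\frac1n\sum_{i,\mu}u_iG_{\mu\bu}\,\partial P\Big|\le C(\Psi^2+\Psi^4)|G_{\bu\bu}|^2 ,
\end{equation*}
and the same holds with $\partial\bar P$. Thus the first term of \eqref{eq_expansion} is at most $C(M\Psi^2\sN^3+M^2\Psi^2\sN^2)\le CM\Psi\sN^3$.

\smallskip
\noindent{\bf The second term.} By \eqref{eq_pathwise} and the bound stated after it,
\begin{equation*}
|\partial^2f|\le C\Big(\gamma|P|^3+\big(|G_{\mu\bu}|\gamma^2+\gamma\beta\big)|P|^2+|G_{\mu\bu}||\partial P|^2|P|\Big).
\end{equation*}
Lemma \ref{lem_entries} with $r=4$ gives $\|G_{\mu\bu}\|_4\le C\sqrt M\Psi$ and $\|\gamma\|_4\le C\sqrt M(|u_i|+\Psi)$. We also have $\|\gamma^2\|_4+\|\beta\|_4\le C\sN\zeta_i^2$, $\|\beta\|_4\le\Psi\sN$ and $\|\partial P\|_4\le C\sN\zeta_i$. Since $\Psi\zeta_i^2\le C(|u_i|+\Psi)$, H\"older's inequality yields
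\begin{equation*}
\E|\partial^2f|\le C\sqrt M\,(|u_i|+\Psi)\,\sN^3 .
\end{equation*}
Using $\sum_i|u_i|\le C\sqrt n$, the second term of \eqref{eq_expansion} is at most $C\sqrt M(n^{-1/2}+\Psi)\sN^3\le CM\Psi\sN^3$.

\smallskip
\noindent{\bf The third term.} By \eqref{eq_norms} and $T_i\zeta_i\le C$, we have $\|[P]\|_4\le\|P\|_4+2T_i\|[\partial P]\|_4\le C\sN$. Hence $\|[\partial^jP]\|_4\le C\sN\zeta_i^j$ for $0\le j\le3$. The Leibniz rule and H\"older's inequality give $\E[\partial^3f]\le C\sqrt{M\Psi}\,\zeta_i^3\sN^3$. Since $\sum_i|u_i|\zeta_i^3\le C(\sqrt n+\Psi^{-3/2})$, the third term is at most
\begin{equation*}
C\sqrt M\big(n^{-1/2}\Psi^{1/2}+n^{-1}\Psi^{-1}\big)\sN^3\le CM\Psi\sN^3 .
\end{equation*}
This proves \eqref{eq_recursion}.

Finally, $P_{\rm av}:=1+(w+m_2)m_1$ is the average of $P(\bu',w)$ over the $2^p$ vectors $\bu'$ with coordinates $\pm p^{-1/2}$. These are admissible, so $\|P_{\rm av}\|_4\le C\Psi$. The second assertion follows from
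\begin{equation}\label{eq_DeltaP}
\Delta^{\bu}(w)=\sqrt{\frac p2}\;\frac{P(\bu,w)-P_{\rm av}}{w+m_2}.\qedhere
\end{equation}
\end{proof}

\subsection{CLT on the global scale}

For fixed $w\notin\mathbb R$ write $z=w^2$ and $\fm_1:=wm(z)$, and define $\fm_2$ by $\fm_1(w+\fm_2)=-1$. Then $\fm_1\fm_2=-(1+zm(z))$. Lemmas \ref{lem_global} and \ref{lem_local}, Proposition \ref{prop_moment} and polarization give
\begin{equation}\label{eq_weak}
\max_i|G_{ii}-\fm_1|+\max_\mu|G_{\mu\mu}-\fm_2|\to0,\qquad G_{\bu\bu'}-\langle\bu,\bu'\rangle\fm_1\to0
\end{equation}
for admissible $\bu,\bu'$. Since $\|G\|\le C$, these limits hold in every $L^r$.

\begin{prop}\label{prop_CLT}
Let $\bu_1,\dots,\bu_J$ be any admissible unit vectors satisfying \eqref{eq_overlap}, and fix $w_1,\dots,w_J\notin\mathbb R$. Then $(\sqrt nP(\bu_k,w_k))_{k\le J}$ converges to a centered complex Gaussian vector $(\mathscr Y_k)$ with
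\begin{equation}\label{eq_C}
\E\mathscr Y_k\mathscr Y_l=\mathcal C_{kl}:=2\sg_{kl}^2\int\frac{\lambda\,\varrho(\dd\lambda)}{(\lambda-z_k)(\lambda-z_l)}+\kappa_4\sh_{kl}\,(1+z_km(z_k))(1+z_lm(z_l)).
\end{equation}
\end{prop}

As $P(\bu,\bar w)=\overline{P(\bu,w)}$ and the list may be enlarged by conjugates, this determines the law of the limit.

\begin{proof}
Assume that the list is closed under conjugation. Let $Z:=\sqrt n\sum_lc_lP(\bu_l,w_l)$ be a real-valued linear combination, and let $\mathsf e:=e^{\ii\theta Z}$. We show that, locally uniformly in $\theta\in\mathbb R$,
\begin{equation}\label{eq_stein}
\sqrt n\,\E P(\bu_k,w_k)\mathsf e=\ii\theta\sum_lc_l\,\mathcal C_{kl}\,\E\mathsf e+\ro(1).
\end{equation}
This gives $\frac{\dd}{\dd\theta}\E\mathsf e=-\theta\sum_{k,l}c_kc_l\mathcal C_{kl}\,\E\mathsf e+\ro(1)$, which proves the proposition.

Write $(\bu,w,G)$ for the objects with index $k$, and use primes for those with index $l$. Let $f:=G_{\mu\bu}\mathsf e$. Apply Lemma \ref{lem_cumulant} with $\ell=3$ to $\sqrt n\sum_{i,\mu}u_i\E h_{i\mu}f$. Denote by $\mathsf L_j$ the term with $\partial^jf$, and by $\mathsf R$ the remainder. By \eqref{eq_P}, the left side of \eqref{eq_stein} equals $\sqrt n\,\E m_2G_{\bu\bu}\mathsf e+\mathsf L_1+\mathsf L_2+\mathsf L_3+\mathsf R$.

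Here $\Psi\asymp n^{-1/2}$ and $M_r\le C$ for every $r$. Redefine $\zeta_i:=1+n^{1/4}\max_l|u_{li}|$, so that
\begin{equation*}
\sum_i|u_i|\zeta_i^2\le Cn^{1/2},\qquad\sum_i|u_i|\zeta_i^3\le Cn^{3/4},\qquad\sum_i\zeta_i^4\le Cn .
\end{equation*}
By \eqref{eq_norms}, $[\partial^jZ]$ is $\rO(\zeta_i^j)$ in every $L^r$, and therefore $\E[\partial^jf]\le Cn^{-1/4}\zeta_i^j$. Consequently
\begin{equation}\label{eq_crude}
\mathsf L_2=\rO(n^{1/4}),\qquad\mathsf L_3=\rO(1),\qquad|\mathsf R|\le Cn^{-3/4}\sum_i|u_i|T_i\zeta_i^4\le C\epsilon_n .
\end{equation}
Now expand $\partial^2f$ and $\partial^3f$ into monomials by \eqref{eq_der}. The contribution of a monomial improves on \eqref{eq_crude} in the following cases.
\begin{enumerate}
\item[(a).] A factor of the form $G_{\mu\bu_l}$ was charged at least $n^{-1/4}$, but its $L^4$ norm is $\rO(n^{-1/2})$. We gain $n^{-1/4}$ for one such factor and $n^{-1/2}$ for two.
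\item[(b).] A factor $G_{i\mu}$ was charged a constant, but $n^{-1}\sum_\mu\|G_{i\mu}\|_2\le Cn^{-1/2}$. We gain $n^{-1/2}$.
\item[(c).] A term of $\partial^jZ$ containing a derivative of $m_2$ was charged at least a constant, but it is $\rO(n^{-1/2})$. We gain $n^{-1/2}$.
\end{enumerate}

\noindent{\bf The term $\mathsf L_1$.} By \eqref{eq_first} and \eqref{eq_second},
\begin{equation*}
\sqrt n\,\E m_2G_{\bu\bu}\mathsf e+\mathsf L_1=-2\ii\theta\sum_lc_l\,\E\Big((w'+m_2')G'_{\bu\bu'}\sum_\mu G_{\mu\bu}G'_{\mu\bu'}\,\mathsf e\Big)+\rO(n^{-1/2}),
\end{equation*}
where we used the evident analog of \eqref{eq_second} for two vectors. The sum over $\mu$ equals $\bu^*S(S-z)^{-1}(S-z')^{-1}\bu'$. By \eqref{eq_weak}, the spectral measures of $S$ at $\bu\pm\bu'$ converge weakly to the corresponding multiples of $\varrho$. Hence this sum converges to $\sg_{kl}$ times the integral in \eqref{eq_C}. Also $(w'+m_2')G'_{\bu\bu'}\to-\sg_{kl}$. This produces the first term of $\mathcal C_{kl}$.

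\smallskip
\noindent{\bf The term $\mathsf L_3$.} The part $(\partial^3G_{\mu\bu})\mathsf e$ contributes at most $Cn^{-3/4}\sum_i|u_i|\zeta_i=\ro(1)$. By (a) and (c), every part containing $\partial Z$ or an undifferentiated $G_{\mu\bu}$ is negligible. What remains is $3\ii\theta\,\partial G_{\mu\bu}\,\partial^2Z\,\mathsf e$. We have
\begin{equation*}
\partial G_{\mu\bu}=-G_{\mu\mu}G_{i\bu}-G_{\mu i}G_{\mu\bu},\qquad
\partial^2G_{\bu\bu}=2\big(G_{\mu\mu}G_{i\bu}^2+G_{ii}G_{\mu\bu}^2+2G_{i\mu}G_{i\bu}G_{\mu\bu}\big).
\end{equation*}
Using (a) and (c) again,
\begin{equation*}
\mathsf L_3=-\ii\theta\kappa_4\sum_lc_l\,\frac1n\sum_{i,\mu}u_i\,\E\Big((w'+m_2')G_{\mu\mu}G'_{\mu\mu}G_{i\bu}(G'_{i\bu'})^2\,\mathsf e\Big)+\ro(1).
\end{equation*}
By Lemma \ref{lem_entries}, we may replace $G_{i\bu}$ by $u_iG_{ii}$ and $G'_{i\bu'}$ by $u_i'G'_{ii}$, with an error $\rO(n^{-3/4}\sum_i|u_i|\zeta_i^2)=\ro(1)$. Then \eqref{eq_weak} gives $\mathsf L_3=\ii\theta\kappa_4\sum_lc_l\sh_{kl}\fm_1\fm_2\fm_1'\fm_2'\,\E\mathsf e+\ro(1)$. This is the second term of $\mathcal C_{kl}$.

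\smallskip
\noindent{\bf The term $\mathsf L_2$.} By (a)--(c), we need only consider monomials with no factor $G_{i\mu}$, no derivative of $m_2$, and at most one factor of the form $G_{\mu\bu_l}$. Up to bounded factors independent of $i$ and $\mu$, these are
\begin{equation*}
G_{ii}\,G_{\mu\mu}G_{\mu\bu},\qquad\sqrt n\,G_{i\bu}G'_{i\bu'}\,G_{\mu\mu}G'_{\mu\bu'},\qquad\sqrt n\,(G'_{i\bu'})^2\,G'_{\mu\mu}G_{\mu\bu}.
\end{equation*}
They are summed with weights $n^{-1}u_i$, times a bounded third cumulant that does not depend on $\mu$. The sums over $i$ and $\mu$ factorize. By the Cauchy--Schwarz inequality, each result is a bounded random variable times an expression of the form $n^{-1/2}\sum_\mu G'_{\mu\mu}G_{\mu\bu}$. By \eqref{eq_weak} we may replace $G'_{\mu\mu}$ by $\fm_2'$. It therefore suffices to show that $G_{\be\bu}\to0$, where $\be$ is the unit vector with coordinates $n^{-1/2}$ in the second block and $0$ in the first.

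We have $wG_{\be\bu}=n^{-1/2}\sum_{i,\mu}h_{i\mu}G_{i\bu}$. Apply Lemma \ref{lem_cumulant} with $\ell=1$ to $G_{i\bu}\bar G_{\be\bu}$. The remainder is at most $Cn^{-2}\sum_{i,\mu}\E\gamma=\rO(n^{-1/2})$. The term $-G_{ii}G_{\mu\bu}$ of $\partial G_{i\bu}$ gives $-\phi\,\E m_1|G_{\be\bu}|^2$. The other terms are $\rO(n^{-1/2})$ by the Cauchy--Schwarz inequality. Thus $\E(w+\phi m_1)|G_{\be\bu}|^2=\rO(n^{-1/2})$. Since $\im m_1$ has the sign of $\im w$, taking imaginary parts gives $\E|G_{\be\bu}|^2\to0$. Hence $\mathsf L_2\to0$, and \eqref{eq_stein} follows.
\end{proof}

\begin{prop}\label{prop_Delta}
In the setting of Theorem \ref{thm_main}, the functions $\Delta^{\bu_k}$ converge jointly in distribution, for the topology of locally uniform convergence on the upper half plane, to $w\mapsto\int_0^1w(Q(t)-w^2)^{-1}\dd\sB_k(t)$.
\end{prop}
\begin{proof}
We first show that $\sqrt nP_{\rm av}\to0$ for fixed $w$. Take two independent infinite sequences of uniform random signs, independent of $X$. Let $\bu,\bu'$ be their first $p$ terms divided by $\sqrt p$. Then $n\E|P_{\rm av}|^2=n\E P(\bu,w)P(\bu',\bar w)$. For almost every choice of signs, $\langle\bu,\bu'\rangle\to0$ and $\sum_iu_i^2u_i'^2\to0$. Given the signs, the expectation on the right is bounded and tends to zero, by Propositions \ref{prop_moment} and \ref{prop_CLT}. The claim follows by dominated convergence.

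By \eqref{eq_DeltaP}, the finite dimensional distributions of $\Delta^{\bu_k}$ converge to those of $-\sqrt{y/2}\,wm(z)\mathscr Y_k$. Writing $m=m(z)$ and $\widetilde m=m(\widetilde z)$, equation \eqref{eq_MP} gives
\begin{equation*}
ym\widetilde m\int\frac{\lambda\,\varrho(\dd\lambda)}{(\lambda-z)(\lambda-\widetilde z)}=\int\frac{\varrho(\dd\lambda)}{(\lambda-z)(\lambda-\widetilde z)}-m\widetilde m,\qquad
ym(1+zm)=-\int\frac{\lambda-1}{\lambda-z}\varrho(\dd\lambda).
\end{equation*}
So the limiting covariance is the one determined by \eqref{eq_cov}. Tightness follows from Proposition \ref{prop_moment}, the mean value inequality and Montel's theorem.
\end{proof}

\section{Proof of the main theorems}\label{sec_proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_proofmain}

Let $\bu$ be one of the vectors $\bu_k$, and write $B_n=B_n^{\bu}$ and $\sB=\sB_k$. All approximations below hold for the $K$ vectors simultaneously. Put
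\begin{equation*}
E_0:=\max\{c_0|1-\phi|,\eta_0\},\qquad E_1:=2+\sqrt y,\qquad k_0:=\#\{k:\sigma_k\le E_0\},\qquad t_n:=k_0/p .
\end{equation*}
By passing to subsequences, we may assume that one of the following cases holds for all $n$:
\begin{equation*}
\text{(i) } E_0=\eta_0;\qquad\text{(ii) } E_0>\eta_0 \text{ and } p<n;\qquad\text{(iii) } E_0>\eta_0\text{ and } p>n .
\end{equation*}
In case (i) we have $y=1$. In cases (ii) and (iii) we have $|p-n|\to\infty$, so $k_0=d$ with probability tending to one, by Lemma \ref{lem_global}(3). In all cases $k_0\ge d$, $t_n\to t_0$, and $\PP(\sigma_p\le E_1)\to1$.

\smallskip
\noindent{\bf Control of the local scales.} For $\eta\in[\eta_0,1]$, let $D(\eta):=\sup_{E_0\le E\le E_1}|\Delta(E+\ii\eta)|$. The discs of radius $\eta/2$ around these points lie in $\mathbf S$, for $\tau=c_0/2$ and $L$ large, and their union has area $\rO(\eta)$. Since $|\Delta|^4$ is subharmonic, Proposition \ref{prop_moment} gives
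\begin{equation}\label{eq_D}
\E D(\eta)^4\le C\eta^{-2}\cdot\eta\cdot\eta^{-2},\qquad\text{so that}\qquad\E D(\eta)\le C\eta^{-3/4}.
\end{equation}
For $E,s\ge0$ define
\begin{equation*}
\vartheta_{E,\eta}(s):=\frac1\pi\Big(\arctan\frac{E-s}\eta+\arctan\frac{E+s}\eta\Big),\qquad
V_\eta(E):=\sqrt{\frac p2}\sum_k\Big(\langle\bu,\bxi_k\rangle^2-\frac1p\Big)\vartheta_{E,\eta}(\sigma_k).
\end{equation*}
Direct differentiation and \eqref{eq_Delta} give
\begin{equation}\label{eq_V}
V_\eta(E)=\frac2\pi\int_0^E\im\Delta(s+\ii\eta)\,\dd s,\qquad\partial_\eta V_\eta(E)=\frac2\pi\re\Delta(E+\ii\eta).
\end{equation}
By \eqref{eq_D}, for fixed $\eta\le1$,
\begin{equation}\label{eq_scales}
\E\sup_{E_0\le E\le E_1}|V_\eta(E)-V_{\eta_0}(E)|\le C\eta^{1/4}.
\end{equation}

To treat the scales below $\eta_0$, let
\begin{equation*}
\mathcal E(E):=\sqrt p\sum_k\Big(\langle\bu,\bxi_k\rangle^2+\frac1p\Big)\min\Big\{1,\frac{\eta_0}{|\sigma_k-E|}\Big\}.
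\end{equation*}
We have $\min\{1,\eta_0/|s|\}\le C\eta_0\int_{\eta_0}^\infty(s^2+\eta^2)^{-1}\dd\eta$. Moreover $((\sigma-E)^2+\eta^2)^{-1}\le2\eta^{-1}\im\frac{w}{\sigma^2-w^2}$ and $\sqrt p\,\im G_{\bu\bu}\le\sqrt p\,|m_1|+2|\Delta|$. Hence, on $\Omega$,
\begin{equation}\label{eq_E}
\sup_{E_0\le E\le E_1}\mathcal E(E)\le C\sqrt n\,\eta_0\log n+C\int_{\eta_0}^1\frac{\eta_0}{\eta}D(\eta)\,\dd\eta\to0,
\end{equation}
because the integral has expectation $\rO(\eta_0^{1/4})$. Since $|\vartheta_{E,\eta_0}(s)-\mathbf 1_{s<E}|\le C\min\{1,\eta_0/|s-E|\}$, we have, for $k>k_0$,
\begin{equation}\label{eq_sharp}
|B_n(k/p)-V_{\eta_0}(\sigma_k)|+|B_n(k/p)-B_n((k-1)/p)|\le C\mathcal E(\sigma_k).
\end{equation}
This holds whether or not $\sigma_k$ is a multiple singular value.

\smallskip
\noindent{\bf The limit on $[t_0,1]$.} For fixed $\eta$, Proposition \ref{prop_Delta} and \eqref{eq_V} show that the Lipschitz constant of $V_\eta$ on $[0,E_1]$ is bounded in probability. Combining this with Lemma \ref{lem_global}(2) and \eqref{eq_scales}--\eqref{eq_sharp}, we obtain for each $\delta>0$
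\begin{equation}\label{eq_approx}
\limsup_{n\to\infty}\PP\Big(\sup_{0\le t\le1}|B_n(t\vee t_n)-V_\eta(q(t))|>\delta\Big)\le C\eta^{1/4}/\delta .
\end{equation}
Again by Proposition \ref{prop_Delta}, $V_\eta$ converges in $C[0,E_1]$ to
\begin{equation*}
\mathscr V_\eta(E):=\int_0^1\vartheta_{E,\eta}\big(\sqrt{Q(t)}\big)\,\dd\sB(t).
\end{equation*}
The function $E\mapsto\vartheta_{E,\eta}(s)$ is the Poisson integral at height $\eta$ of $\operatorname{sgn}(E)\mathbf 1_{|E|\ge s}$. So $\mathscr V_\eta$ is the Poisson integral of $\operatorname{sgn}(E)\sB(F(E^2))$. This function has compact support. It is continuous, except at $0$ when $y>1$, and in that case $q\ge\sqrt y-1>0$. Therefore $\mathscr V_\eta(q(t))\to\sB(t\vee t_0)$ uniformly in $t$ as $\eta\to0$. By \eqref{eq_approx} and \cite[Theorem 3.2]{Bil}, jointly for the $K$ vectors,
\begin{equation}\label{eq_upper}
B_n(\,\cdot\vee t_n)\Rightarrow\sB(\,\cdot\vee t_0).
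\end{equation}

\noindent{\bf The initial segment.} In case (i), $\max_{k\le k_0}|B_n(k/p)|\le\mathcal E(\eta_0)\to0$ and $t_0=0$. In case (ii), $k_0=0$ with probability tending to one. In both cases the proof is complete.

In case (iii), with probability tending to one the kernel of $S$ has dimension $k_0=d\to\infty$. Let $\Pi$ be the projection onto it. For $j\le d$,
\begin{equation}\label{eq_kernel}
B_n(j/p)=\frac jd\,B_n(t_n)+\sqrt{\frac pd}\;\mathcal W(j/d),\qquad
\mathcal W(j/d):=\sqrt{\frac d2}\Big(\sum_{k\le j}\langle\Pi\bu,\bxi_k\rangle^2-\frac jd\|\Pi\bu\|^2\Big).
\end{equation}
Given $X$, the basis of the kernel is Haar distributed. A Haar $K$-frame in $\mathbb R^d$ has the law of $\Gamma(\Gamma^*\Gamma)^{-1/2}$, where $\Gamma$ is a standard Gaussian $d\times K$ matrix. By Donsker's theorem, given $X$, the processes $\mathcal W$ for the $K$ vectors are asymptotically centered Gaussian with covariance $\langle\Pi\bu_k,\Pi\bu_l\rangle^2(s\wedge s'-ss')$. In particular, $\sup|\mathcal W|=\rO_{\PP}(\|\Pi\bu\|^2)$.

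If $y=1$, then \eqref{eq_upper} gives $B_n(t_n)\to0$, so $\|\Pi\bu\|^2=d/p+\ro_{\PP}(p^{-1/2})$. Both terms in \eqref{eq_kernel} then tend to zero uniformly.

If $y>1$, the nonzero spectrum is separated from $0$, so \eqref{eq_weak} gives $\langle\Pi\bu_k,\Pi\bu_l\rangle\to t_0\sg_{kl}$. The last term in \eqref{eq_kernel} is then asymptotically independent of $X$, with limiting covariance $t_0\sg_{kl}^2(s\wedge s'-ss')$. Since $\fa$ is linear on $[0,t_0]$, formula \eqref{eq_cov} shows that the processes $\sB_k(t_0s)-s\sB_k(t_0)$ have this same covariance and are independent of all $\sB_l(t)$ with $t\ge t_0$. Together with \eqref{eq_upper}, this completes the proof. \qed

\subsection{Proof of Theorem \ref{thm_iff}}

Part (1) follows by applying Theorem \ref{thm_main} along subsequences on which $\sum_iu_i^4$ converges, since $\fa\not\equiv0$.

For part (2), we work with the untruncated matrix. Suppose that $\sup_t|B_n^{\bu}(t)|$ is tight along a subsequence, and let $R:=(S+1)^{-1}$. Summation by parts shows that $\sqrt p\,(R_{11}-p^{-1}\Tr R)$ is tight. Let $\mathbf h$ be the first row of $X$, let $X'$ consist of the other rows, and put $A:=(X'^*X'+1)^{-1}$. By Schur's formula, $R_{11}=(1+\mathbf h^*A\mathbf h)^{-1}$. By interlacing, $p^{-1}\Tr R$ differs by $\rO(1/p)$ from a function of $X'$, which converges to $m(-1)>0$. Hence $\sqrt n(\mathbf h^*A\mathbf h-c')$ is tight for some function $c'$ of $X'$.

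The off-diagonal part of $\sqrt n\,\mathbf h^*A\mathbf h$ has second moment at most $2n^{-1}\E\Tr A^2\le2$. Therefore
\begin{equation*}
\Xi:=\sqrt n\Big(\sum_\mu A_{\mu\mu}h_{1\mu}^2-c'\Big)
\end{equation*}
is tight. By Jensen's inequality, $1\ge A_{\mu\mu}\ge(1+(X'^*X')_{\mu\mu})^{-1}$. Also $n^{-1}\Tr X'^*X'\to y$. So, with probability tending to one, at least $n/2$ of the $A_{\mu\mu}$ exceed a constant $c>0$.

Let $\varphi$ be the characteristic function of $v^2$, and let $v'$ be an independent copy of $v$. By Fatou's lemma and $\E v^4=\infty$,
\begin{equation*}
\frac{1-|\varphi(s)|^2}{s^2}=\E\,\frac{1-\cos(s(v^2-v'^2))}{s^2}\to\infty\qquad\text{as } s\to0 .
\end{equation*}
Thus $|\E e^{\ii\theta\Xi}|\le\E\prod_\mu|\varphi(\theta A_{\mu\mu}/\sqrt n)|\to0$ for every $\theta\ne0$, which contradicts tightness. The last assertion of the theorem follows from (1) and (2), taking $\bu=(1,0,\dots,0)^*$ for necessity. \qed

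\section{Proof of Corollary \ref{cor_stat}}\label{sec_cor}

We have $\sqrt{p/2}\,(F_{\bu}-F_S)=B_n^{\bu}\circ F_S$. The nonzero values of $F_S$ lie in $[d/p,1]$. By Lemma \ref{lem_global}(1), they become dense in $[t_0,1]$. Part (1) now follows from Theorem \ref{thm_main} and the continuity of $\sB$.

For part (2), pass to a subsequence on which $\sum_iu_i^4$ converges. By Lemma \ref{lem_global}, $\bar\lambda\to1$, $\widehat s^{\,2}\to y$ and $\widehat\fa\to\fa$ uniformly. Summation by parts gives
\begin{equation*}
\widehat\chi=-\sum_{k<p}B_n^{\bu}(k/p)\,\frac{\lambda_{k+1}-\lambda_k}{\widehat s}.
\end{equation*}
The positive measures $\sum_{k<p}\widehat s^{\,-1}(\lambda_{k+1}-\lambda_k)\delta_{k/p}$ have mass bounded in probability and converge vaguely on $(0,1)$ to $\dd\fa'$. As $\sB$ is continuous and vanishes at $0$ and $1$, we get $(B_n^{\bu},\widehat\chi)\Rightarrow(\sB,\int\fa'\dd\sB)$. In the notation of Remark \ref{rem_rep}, $\int\fa'\dd\sB=\chi$ and $\sB-\chi\fa=W^\circ$. This limit does not depend on the subsequence. \qed

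\appendix

\section{Proof of Lemmas \ref{lem_local} and \ref{lem_entries}}\label{app_local}

Let $G^{(b)}$ be the resolvent of $H$ with row and column $b$ removed, extended by zeros, and let $\mathbf h_b$ be row $b$ of $H$. The Schur complement identities read
\begin{equation}\label{eq_schur}
\frac1{G_{bb}}=-w-\mathbf h_b^*G^{(b)}\mathbf h_b,\qquad G_{bb'}=-G_{bb}\,(G^{(b)}\mathbf h_b)_{b'}\quad(b'\ne b),\qquad
G^{(b)}_{\mathbf{ff}'}=G_{\mathbf{ff}'}-\frac{G_{\mathbf fb}G_{b\mathbf f'}}{G_{bb}} .
\end{equation}

\subsection{Proof of Lemma \ref{lem_local}}

Let $\mathbf h=(h_j)$ be a row or column of $X$. Let $\mathbf f$ be a deterministic complex vector and $A$ a deterministic complex symmetric matrix. Suppose that their entries are $\rO(1)$, and that $\mathbf f$ and the rows of $A$ have squared norm $\rO(n^{3/5})$. We claim that, with high probability,
\begin{equation}\label{eq_LD}
\Big|\sum_jf_jh_j\Big|+\big|\mathbf h^*A\mathbf h-n^{-1}\Tr A\big|\le C\sqrt{\epsilon_n}.
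\end{equation}
Write $\mathbf h=\mathbf h'+\mathbf h''$, where $h_j'$ is the centered version of $h_j\mathbf 1(|h_j|\le n^{-1/10})$. By \eqref{eq_trunc}, the centering is $\rO(n^{-17/10})$ and $\E h_j'^2=n^{-1}+\rO(n^{-9/5})$. The probability that at least $k$ coordinates of $\mathbf h$ exceed $n^{-1/10}$ in modulus is at most $(Cn^{-3/5})^k$. Taking $k=\lceil\epsilon_n^{-1/2}\rceil$ gives $\sum_j|h_j''|\le2\sqrt{\epsilon_n}$ with high probability.

For $\mathbf h'$ we use \cite[Lemma 3.8]{EKYY}. For independent centered variables of variance at most $1/n$ and size $\rO(n^{-1/10})$, it gives with high probability, for each $\epsilon>0$,
\begin{align*}
\Big|\sum_jf_jh_j'\Big|&\le n^\epsilon\big(n^{-1/10}\max_j|f_j|+n^{-1/2}\|\mathbf f\|\big),\\
\big|\mathbf h'^*A\mathbf h'-\E\mathbf h'^*A\mathbf h'\big|&\le n^\epsilon\big(n^{-1/10}\max_{j,j'}|A_{jj'}|+n^{-1}(\Tr AA^*)^{1/2}\big).
\end{align*}
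Both right sides are at most $n^{-1/20}$, and the first bound also applies to every coordinate of $A\mathbf h'$. Expanding $\mathbf h=\mathbf h'+\mathbf h''$ proves \eqref{eq_LD}.

Now let $\Lambda(w)$ be the largest of the numbers $|G_{bb'}|$ and $|1/G_{bb}|$. Fix a constant $\Lambda_0$ and a point $w\in\mathbf S$. If $\Lambda(w)\le\Lambda_0$, then all entries of $G^{(b)}$ are at most $\Lambda_0+\Lambda_0^3$, by \eqref{eq_schur}. The latter event is independent of $\mathbf h_b$, and on it the Ward identity shows that \eqref{eq_LD} applies. In addition, the normalized partial traces of $G^{(b)}$ and $G$ differ by $\rO(\Psi^2)$. So with high probability, $\Lambda(w)\le\Lambda_0$ implies
\begin{equation}\label{eq_selfcons}
\max_{b\ne b'}|G_{bb'}|=\ro(1),\qquad G_{ii}(w+m_2)=-1+\ro(1),\qquad G_{\mu\mu}(w+\phi m_1)=-1+\ro(1).
\end{equation}
Averaging and using \eqref{eq_m12}, we get
\begin{equation*}
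m_1\Big(\phi m_1+w-\frac{1-\phi}w\Big)=-1+\ro(1),\qquad m_2\Big(m_2+w+\frac{1-\phi}w\Big)=-1+\ro(1).
\end{equation*}
On $\mathbf S$ we have $|w|+|1-\phi|/|w|\le L+1/\tau$. Hence $m_1$, $m_2$, $w+m_2$ and $w+\phi m_1$ are bounded above and below in modulus by constants independent of $\Lambda_0$. By \eqref{eq_selfcons}, $\Lambda(w)\le C_0$ for large $n$, with $C_0$ independent of $\Lambda_0$.

At $w=\ii L$, \eqref{eq_schur} and \eqref{eq_LD} with $A=I$ give $\Lambda\le C_0$ with high probability, after enlarging $C_0$. Take $\Lambda_0=2C_0$. The domain $\mathbf S$ is connected, and $G$ is $\rO(n^2)$-Lipschitz on it. A union bound over an $n^{-10}$-net and a continuity argument give $\Lambda\le2C_0$ and \eqref{eq_selfcons} on all of $\mathbf S$. The lemma follows. \qed

\subsection{Proof of Lemma \ref{lem_entries}}

By \eqref{eq_schur},
\begin{equation*}
G_{\mu\bu}=-G_{\mu\mu}\sum_ih_{i\mu}G^{(\mu)}_{i\bu},\qquad G_{i\bu}-u_iG_{ii}=-G_{ii}\sum_\mu h_{i\mu}G^{(i)}_{\mu\bu}.
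\end{equation*}
On $\Omega$ we also have
\begin{equation*}
|G^{(b)}_{b'\bu}|\le|G_{b'\bu}|+C|G_{b'b}||G_{b\bu}|,\qquad\|G^{(b)}\bu\|\le\eta^{-1/2}\big(|G_{\bu\bu}|^{1/2}+C|G_{b\bu}|\big),\qquad\sum_\mu|G_{\mu i}|^r\le C\eta^{-1}.
\end{equation*}
Let $\mathsf A:=\max_\mu\|G_{\mu\bu}\|_r$ and $\mathsf B:=\max_i\|G_{i\bu}-u_iG_{ii}\|_r$. Apply Rosenthal's inequality conditionally on the minors, with $\E|h_{i\mu}|^r\le Cn^{-2}T_i^{r-4}$. This gives
\begin{align*}
\mathsf A^r&\le C\Psi^r(M_r^{r/2}+\mathsf A^r)+Cn^{-2}\sum_iT_i^{r-4}\big(|u_i|^r+\mathsf A^r+\mathsf B^r\big),\\
\mathsf B^r&\le C\Psi^r(M_r^{r/2}+\mathsf B^r)+Cn^{-1}\mathsf A^r+Cn^{-2}\eta^{-1}\max_iT_i^{r-4}\big(|u_i|^r+\mathsf B^r\big).
\end{align*}
By admissibility, $T_i^{r-4}|u_i|^r\le Cn^{1-r/4}u_i^4$. All coefficients of $\mathsf A^r$ and $\mathsf B^r$ on the right are $\ro(1)$. Therefore
\begin{equation*}
\mathsf A^r+\mathsf B^r\le C\big(\Psi^rM_r^{r/2}+\Psi^2n^{-r/4}\big).
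\end{equation*}
Since $n^{-1/2}\le C\Psi$, the last term is $\rO(\Psi^4)$ for $r=4$ and $\rO(\Psi^{r/2})$ in general. \qed

\section{Proof of Lemma \ref{lem_trunc}}\label{app_trunc}

For $T\ge2$ let $\mathsf t(T):=\E v^4\mathbf 1(|v|>T)$, so that $\mathsf t(T)\to0$ as $T\to\infty$. We construct a variable $v_T$ with $|v_T|\le T$ and the same first two moments as $v$. If $\mathsf t(T)=0$, take $v_T=v$. Otherwise, for large $T$, let $\mathcal A$ be the union of $\{|v|>T\}$ and an independent event of probability $4\mathsf t(T)/T^4$. Then
\begin{equation*}
\PP(\mathcal A)\le5\mathsf t(T)/T^4,\qquad\E(v^2\,|\,\mathcal A)\le T^2/4+1\le T^2/2 .
\end{equation*}
Put $v_T=v$ outside $\mathcal A$. On $\mathcal A$, put $v_T=\E(v|\mathcal A)\pm\operatorname{Var}(v|\mathcal A)^{1/2}$ with an independent uniform sign. Then $|v_T|\le T$, the first two moments are preserved, and $|\E v_T^4-\E v^4|\le C\mathsf t(T)$.

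Choose $\epsilon_n\to0$ so slowly that $\epsilon_n\ge1/\log n$ and $\epsilon_n^{-4}\,\mathsf t(n^{1/4}/\log n)\to0$. Apply the construction independently to each entry of row $i$, with $T=\sqrt nT_i\ge n^{1/4}/\log n$. Then \eqref{eq_trunc} holds. The probability that some entry is changed is at most
\begin{equation*}
5\,\mathsf t\Big(\frac{n^{1/4}}{\log n}\Big)\sum_i\frac1{nT_i^4}\le5\epsilon_n^{-4}\,\mathsf t\Big(\frac{n^{1/4}}{\log n}\Big)\sum_i\Big(\frac1n+\sum_{k\le K}u_{ki}^2\Big),
\end{equation*}
which tends to zero. \qed

\end{document}
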